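\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\epsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Progressions in nilpotent groups tile a common figure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that any finitely many progressions in a finitely generated torsion-free nilpotent group tile a common finite figure, which can be taken within bounded distance of any prescribed finite set. The case of $\ZZ^d$ contains a conjecture of Keevash and Lim, who proved existence for $d=2$. Conversely, a torsion-free group of polynomial growth in which dominoes always tile a common figure must be nilpotent.
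\end{abstract}

\section{Introduction}

A \emph{progression} in a torsion-free group is a set $\{a,ag,\ldots,ag^{\ell-1}\}$ with $g\neq1$ and $\ell\geq2$. When $\ell=2$ it is a \emph{domino}. A set \emph{tiles} $B$ if $B$ is a disjoint union of its left translates, and a \emph{common figure} for a family of sets is a finite non-empty set tiled by each of them.

Sagdeev~\cite{MO} asked whether finitely many dominoes in $\ZZ^2$ always have a common figure. Keevash and Lim~\cite{KL} proved this, for progressions of all lengths, using a polynomial decomposition theorem from~\cite{KL2}. They conjectured that the same holds in $\ZZ^d$ \cite[Conjecture~8.1]{KL}. Behind this lies a question about groups.

\begin{prob}\label{prob:main}
In which groups does every finite family of progressions have a common figure?
\end{prob}

The answer is not determined by large-scale geometry. For example, the Klein bottle group $\langle a,b\mid a^2=b^2\rangle$ is torsion-free and contains $\ZZ^2$ with index two, yet $\{1,a\}$ and $\{1,b\}$ have no common figure. Indeed, following the two tilings alternately would give a relation $a^{\pm1}b^{\pm1}\cdots a^{\pm1}b^{\pm1}=1$, which fails in the infinite dihedral quotient.

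Without commutativity, even a common figure with multiplicities is not automatic, since the product of the tiles need not be a common multiple. Guba~\cite{Guba} showed that non-negative elements of the group ring can lack a non-negative common multiple even in an amenable group. Our main result is that nilpotent groups have common figures, and that these can have essentially any shape.

\begin{thm}\label{thm:main}
Let $G$ be a finitely generated torsion-free nilpotent group with a word metric. For every finite family of progressions in $G$ there is $R$ with the following property. Every finite $X\subset G$ is contained in a set $B$ that lies within distance $R$ of $X$ and is tiled by each progression in the family.
\end{thm}

In particular, there is a F{\o}lner sequence of common figures. Taking $G=\ZZ^d$ gives the conjecture of Keevash and Lim. The stronger conclusion does not follow from their construction even in $\ZZ^2$, since their figures are polygons with holes throughout the interior. We also prove a converse, which settles Problem~\ref{prob:main} for torsion-free groups of polynomial growth.

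\begin{thm}\label{thm:iff}
For a finitely generated torsion-free group $G$ of polynomial growth, the following are equivalent.
\begin{enumerate}
\item Every finite family of dominoes in $G$ has a common figure.
\item Every finite family of progressions in $G$ has a common figure.
\item $G$ is nilpotent.
\end{enumerate}
\end{thm}

We take several ideas from~\cite{KL}: relaxing tileability to divisibility in the group ring, correcting lines by holes, moving holes with gadgets, and randomising the boundary. We do not use the results of~\cite{KL} or~\cite{KL2}. Instead of proving that a divisible function has an efficient decomposition, we carry a decomposition through the whole construction.

\section{Overview of the proof}\label{sec:overview}

Until Section~\ref{sec:converse}, $G$ is as in Theorem~\ref{thm:main}. We identify sets and functions on $G$ with formal sums. Each non-trivial element lies in a unique maximal cyclic subgroup, and $\{1,g,\ldots,g^{m-1}\}$ is tiled by $\{1,g^c,\ldots,g^{c(\ell-1)}\}$ whenever $c\ell\mid m$. So we may fix $m\geq2$ and generators $g_1,\ldots,g_k$ of distinct maximal cyclic subgroups, and take the tiles to be
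\[
D_i=D(g_i),\qquad\text{where } D(g)=1+g+\cdots+g^{m-1}.
\]
An \emph{$i$-line} is a coset $x\langle g_i\rangle$, and an \emph{$i$-tile} is a set $xD_i$. We want a function $f$ with values in $\{0,1\}$ such that $f=a_iD_i$ with $a_i\geq0$ for each $i$.

A finitely supported integer function $c$ is \emph{$i$-divisible} if $c=aD_i$ with $a$ finitely supported. Equivalently, on each $i$-line, its sums over the $m$ residue classes agree. The quotient $a=c/D_i$ is unique. On each line, the tiles that it uses lie between the extreme points of the support of $c$.

The proof has the following steps.
\begin{enumerate}
\item \textbf{Gadgets.} We build polynomial families of finite sets that meet each line in $0$ or $m$ points. They replace the product $D_1\cdots D_k$.

\item \textbf{Background.} We find periodic tilings of $G$ by the $D_i$ which together form a locally finite sum of bounded divisible functions. The empty set is then the background minus this sum. Erasing the summands inside a region fills that region, and leaves only fragments along its boundary.

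\item \textbf{Flat regions.} It suffices to fill regions that look like a half-space $\{\chi<0\}$ near each boundary point, where $\chi$ is a homomorphism to $\RR$. Balls do not have this property, so we use iterated tubes around closed curves.

\item \textbf{Random boundary.} We perturb the boundary so that a random set of lines enters the region in step with the background.

\item \textbf{Tangent directions.} Directions nearly tangent to the boundary lie in a subgroup of smaller Hirsch length. We deal with them by induction.

\item \textbf{Pushing inwards.} We complete each remaining fragment to a divisible function, using a gadget that points into the region. Different patches of the boundary use different scales, as in a logarithmic cut-off, so that few lines are faulty at any one depth.

\item \textbf{Repair.} We correct the faulty lines with much smaller gadgets.
\end{enumerate}

\subsection{Presentations}

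Step 2 provides periodic functions $b_i\colon G\to\{0,1\}$ with $b_iD_i=1$. If $b_i(x)=1$, we call $xD_i$ a \emph{background tile} and say that $xg_i^r$ has \emph{$i$-phase} $r$, for $0\leq r<m$.

For a subgroup $H$, put $I(H)=\{i:g_i\in H\}$. An \emph{$H$-presentation} is a family $\cR$ of finitely supported integer functions, called \emph{members}, each supported in one left coset of $H$ and $i$-divisible for all $i\in I(H)$. The \emph{extent} of a member $c$ is the union of its support and the tiles used by its quotients $c/D_i$, $i\in I(H)$. The presentation has \emph{complexity} at most $M$ if each member has $\ell^1$-norm at most $M$, each extent has diameter at most $M$, and each point lies in at most $M$ extents. It determines
\[
f=1-\sum_{c\in\cR}c,\qquad a_i=b_i-\sum_{c\in\cR}c/D_i\quad(i\in I(H)),
\]
so that $a_iD_i=f$. It is \emph{valid} if $f$ takes values in $\{0,1\}$ and every $a_i$ is non-negative.

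A point is \emph{$i$-plain} if every tile of $a_i$ containing it is a background tile. It is \emph{plain} if this holds for all $i\in I(H)$. A set is \emph{$(\kappa,\rho)$-sparse} if it is a union of $\kappa$ sets, each of which is $\rho$-separated. The statement that we prove by induction is as follows.

\begin{prop}\label{prop:fill}
For each subgroup $H$ there is $\kappa_H$ such that for all $M,\kappa,\rho$ there is $M'$ with the following property. Suppose we are given a finite set $X\subset G$, a $(\kappa,M')$-sparse set $P$, and a phase $r_j$ for each $j\notin I(H)$. Then there is a $(\kappa_H,\rho)$-sparse set $Q$ such that every valid $H$-presentation $\cR$ of complexity at most $M$ that is plain on $Q$ can be changed to a valid $H$-presentation $\cR'$ of complexity at most $M'$ satisfying the following.
\begin{enumerate}
\item[(F1)] No extent of $\cR'$ meets $X$.
\item[(F2)] The extent of each member added or removed is within distance $M'$ of a point of $X$ and of a point of an extent of $\cR$, both lying in its own coset of $H$.
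\item[(F3)] Every point of $P$ that was $i$-plain remains $i$-plain.
\item[(F4)] If $f(y)=1$ and $f'(y)=0$, then $y\in Q$ and $y$ has $j$-phase $r_j$ for all $j\notin I(H)$.
\end{enumerate}
\end{prop}

We say that $P$ is \emph{protected} and that $Q$ is the \emph{reserve}. Step 2 also provides a $G$-presentation of bounded complexity with $f=0$ and all $a_i=0$. It is valid and plain everywhere. Applying the proposition to it with $P=\emptyset$ proves Theorem~\ref{thm:main}: by (F1) we have $f'=1$ on $X$, and by (F2) $f'$ vanishes far from $X$.

\medskip\noindent\textbf{Composition.} The reserve is chosen before the presentation, so a bounded number of such operations can be performed in succession. First choose the constants in order of execution, requiring each reserve to be sparse enough for all earlier operations to protect it. The values of $\kappa$ are known in advance. Then choose the reserves in reverse order, each operation protecting $P$ and all later reserves.

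\subsection{Organisation of the paper and notation}

Steps 1 to 7 occupy Sections~\ref{sec:gadget} to~\ref{sec:repair}. Section~\ref{sec:converse} proves Theorem~\ref{thm:iff}, and Section~\ref{sec:conclude} lists some open questions.

Distances are in a fixed left-invariant word metric on $G$ unless stated otherwise. We use the following standard facts about $G$ and its subgroups; see \cite{Segal,Guiv}.
\begin{itemize}
\item In logarithmic coordinates on the Mal'cev completion, products and powers are polynomial.
\item Split the Lie algebra into layers complementary to its lower central series. Then the word length of $x\neq1$ is comparable to $\max_s\|x_s\|^{1/s}$, where $x_s$ is the component of $\log x$ in layer $s$. Hence the ball of radius $n$ has size $\Theta(n^d)$ for some $d$, and subgroups are at most polynomially distorted.
\item If $L_0$ has finite index in a subgroup $L$, then some normal subgroup $\Gamma$ of finite index in $G$ has $\Gamma\cap L\leq L_0$.
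\end{itemize}
A function is \emph{periodic} if it factors through a finite quotient. We freely use the Lov\'asz local lemma and the inequalities of Chernoff, Bernstein and McDiarmid.

\section{Gadgets and random selection}\label{sec:gadget}

\subsection{Gadgets}

Two polynomial maps $u,u'\colon\ZZ^N\to G$ are \emph{parallel} if $\log u\wedge\log u'$ vanishes identically. Two maps $v,v'$ are \emph{$u$-collinear} if $v^{-1}v'$ is parallel to $u$. Conjugation acts unipotently on the Lie algebra, so parallel conjugates of one map are equal.

Let $u_1,\ldots,u_s$ be non-trivial, pairwise non-parallel polynomial maps, possibly constant. We define their \emph{gadget} $V$, a finite set of polynomial maps involving new variables, by a recursion in the spirit of PET induction~\cite{BL}.

If $s=0$, put $V=\{1\}$. If $s=1$, take a new \emph{label} $l$ and new variables $t_{l,1},\ldots,t_{l,m-1}$, set $t_{l,0}=0$, and put $V=\{u_1^{t_{l,r}}:0\leq r<m\}$.

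If $s\geq2$, let $\mathfrak l$ be the Lie algebra generated by the $\log u_i$ over the field of rational functions. Then $\mathfrak l/[\mathfrak l,\mathfrak l]$ has dimension at least two. Choose a non-zero linear form $\chi$ on it that kills some $\log u_i$ with non-zero image. Let $V'$ be the gadget of the $u_i$ killed by $\chi$. Let $V''$ be the gadget of the distinct maps $vu_iv^{-1}$, where $v\in V'$ and $u_i$ is not killed by $\chi$. These maps are pairwise non-parallel; for different $i$, set the variables of $V'$ to zero. Put
\[
V=V''V'.
\]
The recursion terminates. The maps defining $V'$ generate a smaller Lie algebra, and those defining $V''$ either generate a smaller one or determine fewer lines in $\mathfrak l/[\mathfrak l,\mathfrak l]$. Each label \emph{belongs} to the index $i$ whose conjugate gave rise to it.

\begin{lem}\label{lem:gadget}
The gadget $V$ has the following properties.
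\begin{enumerate}
\item[(a)] Its $u_i$-collinearity classes are \emph{rows} $\{vu_i^{t_{l,r}}:0\leq r<m\}$, with $l$ belonging to $i$. The \emph{root} $1\in V$ is the first point of each of its rows.
\item[(b)] If $u$ is a non-trivial map in the old variables that is parallel to no $u_i$, then no two elements of $V$ are $u$-collinear.
\item[(c)] Each $v\in V$ is a word in the $u_i^{\pm t_{l,r}}$, with $l$ belonging to $i$. If $v\neq1$, it is a non-empty product of conjugates of the $u_i^{t_{l,r}}$ with $r\geq1$.
\end{enumerate}
\end{lem}
\begin{proof}
We use induction, the case $s\leq1$ and part (c) being immediate. Suppose that $av$ and $a'v'$ are $u$-collinear, where $a,a'\in V''$, $v,v'\in V'$, and $u$ is some $u_i$ or is as in (b). Setting the variables of $V''$ to zero shows that $v,v'$ are $u$-collinear. So they are equal, unless $u$ is killed by $\chi$, when they lie in one row. In either case $a,a'$ are $vuv^{-1}$-collinear.

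If $u=u_i$ is not killed by $\chi$, then $a,a'$ lie in a row of $V''$, and $a(vu_iv^{-1})^tv=avu_i^t$ turns this into a row of $V$. In the other cases $vuv^{-1}$ is parallel to none of the maps defining $V''$, as we see by setting the variables of $V'$ to zero. Then $a=a'$.
\end{proof}

We only substitute integers $t_{l,r}\equiv r\pmod m$ when using a gadget. The resulting multiset $V(t)$ is then divisible by every $D(u_i)$. The construction and the lemma also work with $t_{l,r}=rt_l$ throughout, for one variable $t_l$ per label. This gives the \emph{straight gadget}.

A \emph{word map} $w(t)$ is a product of powers of fixed elements of $G$, each exponent being a variable or its negative. Thus $w(0)=1$. The pair $(w,i)$ is \emph{moving} if $w$ is not parallel to $g_i$. For a large prime $p$, reducing logarithmic coordinates modulo $p$ maps $G$ to a group $G_p$ of exponent $p$.

\begin{lem}\label{lem:move}
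Let $(w,i)$ be moving. If $t$ is uniform on a product of sets of size at least $N$, then $w(t)$ lies on any given $i$-line with probability $O(1/N)$. The same holds in $G_p$, with $N=p$ and $t$ uniform modulo $p$.
\end{lem}
\begin{proof}
For the line $z\langle g_i\rangle$, consider the polynomial $\log(z^{-1}w)\wedge\log g_i$, which has bounded degree. If it vanished identically, then $t=0$ would show that $z$ is parallel to $g_i$, and hence so is $w$. Now apply the Schwartz--Zippel lemma.
\end{proof}

\subsection{A selection lemma}

Fix $c,C>0$ and let $N$ be large. Suppose we have finitely many \emph{items}, placed at points of $G$ with at most $N^C$ at each point. Each item has a probability space of \emph{options}. Certain pairs of options, of distinct items at distance at most $N^C$, \emph{conflict}. We also have \emph{costs}, which are non-negative functions on options. Each cost is supported on the items in a ball of radius $N^C$, with at most $N^C$ costs per ball.

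\begin{lem}\label{lem:select}
Suppose that every option satisfies the following.
\begin{enumerate}
\item[(a)] Each of its costs is at most $N^{-c}$, and it conflicts with a set of measure at most $N^{-c}$ of the options of any other item.
\item[(b)] If the other items choose at random, its expected number of conflicts is at most $1/20$.
\end{enumerate}
Then there is a choice without conflicts in which each cost totals at most $4\mu+N^{-c/2}$, where $\mu$ is its expected total under random choice.
\end{lem}
\begin{proof}
For each item add a cost that records the measure of its options blocked by a given option. By (b), its expected total is at most $1/20$. Divide the items into chunks using a maximal $N^C$-separated set in $G$. Each cost meets $O(1)$ chunks, and each chunk meets $N^{O(1)}$ costs.

Process the chunks in turn. Within a chunk, let each item choose a random unblocked option. Stop if some cost exceeds $4\mu'+N^{-2c/3}$ on this chunk, where $\mu'$ is the chunk's share of $\mu$. Until we stop, less than half of each item is blocked, so conditional expectations are at most doubled. A variable $Z\in[0,1]$ satisfies $\EE e^Z\leq e^{(e-1)\EE Z}$, and $2(e-1)<4$. So each cost stops us with probability at most $\exp(-N^{c/3})$. A union bound shows that the chunk can be completed.
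\end{proof}

\section{The background}\label{sec:back}

A \emph{pattern} is a finite set of moving pairs $(w,j)$, in a common set of variables, such that no two maps with the same index $j$ are $g_j$-collinear.

\begin{prop}\label{prop:back}
Given finitely many patterns, there are periodic $b_i\colon G\to\{0,1\}$ with $b_iD_i=1$ that satisfy the following.
\begin{enumerate}
\item[(a)] Some $G$-presentation of bounded complexity has $f=0$ and $a_i=0$ for all $i$.
\item[(b)] Take any given pattern, any $x\in G$, any class of $t$ modulo $m$, and any phase for each pair $(w,j)$ in the pattern. Then for some $t$ in that class, each $xw(t)$ has the chosen $j$-phase.
\end{enumerate}
\end{prop}

The patterns we need depend only on $g_1,\ldots,g_k$ and $m$, and are listed in Section~\ref{sec:random}. We first write the constant function $1$ as a periodic integer combination of gadgets, and then correct the quotients.

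\subsection{An integral decomposition}

\begin{lem}\label{lem:lift}
For some choice of integers $t_l\equiv1\pmod m$, the value $F_0\in\ZZ[G]$ of the straight gadget of $g_1,\ldots,g_k$ satisfies $uF_0=1$ for some periodic integer function $u$.
\end{lem}
\begin{proof}
Call $F\in\ZZ[L]$ \emph{saturated} on a subgroup $L$ if the following holds: whenever $u$ is a periodic rational function on $L$ and $uF$ is integral, we have $uF=u'F$ for some periodic integer function $u'$. This property passes to larger subgroups. Indeed, we solve on each coset of $L$. Only finitely many functions on $L$ occur, so the solutions share a period $L_0$, and we can assemble them modulo a subgroup $\Gamma$ of finite index with $\Gamma\cap L\leq L_0$.

Choose the $t_l$ outside a proper algebraic subset, so that every map in the recursion stays non-trivial, and every form $\chi$ stays defined and non-zero on the maps that it does not kill. We show by induction that each gadget in the recursion is saturated. Taking $u$ constant then proves the lemma.

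A single row $D(w^t)$ is saturated, because on a cycle of length divisible by $m$ the cokernel of multiplication by $D(z)$ is $\ZZ[z]/(D(z))$, which is torsion-free.

Now consider a product $V''V'$, and let $L$ be generated by the elements defining it. After scaling, $\chi$ gives a homomorphism $L\to\ZZ$. Here $V'$ is supported in $\ker\chi$, and $V''$ is a product of rows $D(w^t)$ with $\chi(w)\neq0$. Suppose that $uV''V'$ is integral. It equals $u'V'$ for some periodic integer $u'$. Put $\nu=u'-uV''$, so that $\nu V'=0$. Let $\nu$ factor through a finite group $\bar L$, and let $q\nu$ be integral.

Let $n$ be the product of $m|\bar L|$ and the numbers $|t\chi(w)|$ over the rows of $V''$. Define $\phi\colon\ZZ\to\{0,1\}$ by setting $\phi(s)=1$ exactly when $q\mid\lfloor s/n\rfloor$. Then
\[
u''=u'-q\nu\cdot(\phi\circ\chi)=uV''+\nu\cdot\bigl((1-q\phi)\circ\chi\bigr)
\]
is integral, and $u''V'=u'V'$.

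The sequence $1-q\phi$ has mean zero on each class modulo $n$. So it is a combination of characters $e^{2\pi i\alpha s}$ with $n\alpha\notin\ZZ$. For such $\alpha$, consider the space of functions on $\bar L$ multiplied by $e^{2\pi i\alpha\chi}$. On this space no eigenvalue of $w^t$ is an $m$-th root of unity, so each row of $V''$ is invertible. Hence $u''$ is the image under $V''$ of a periodic complex function, and so of a rational one. As $V''$ is saturated, it is the image of an integer one.
\end{proof}

\subsection{Correcting the quotients}

We use the following matching theorem of Ehard, Glock and Joos.

\begin{thm}[{\cite[Theorem~1.2]{EGJ}}]\label{thm:egj}
Let $n\geq2$, let $\eta=1/(100n^2)$, and let $\Delta$ be large. Consider an $n$-uniform hypergraph with edge set $\mathcal E$, degrees at most $\Delta$, codegrees at most $\Delta^{1/2}$, and at most $\exp(\Delta^{\eta^2})$ edges. Suppose we are given at most $\exp(\Delta^{\eta^2})$ non-negative weight functions $\omega$ on $\mathcal E$, each with $\omega(\mathcal E)\geq\Delta^{3/2}\max\omega$. Then some matching $\mathcal M$ has $\omega(\mathcal M)=(1\pm\Delta^{-\eta})\omega(\mathcal E)/\Delta$ for all of them.
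\end{thm}

\begin{proof}[Proof of Proposition~\ref{prop:back}]
Take $u,F_0$ from Lemma~\ref{lem:lift}. Let $u$ factor through a finite quotient $G_0$ in which the order of each $g_i$ is divisible by $m$. For a large prime $p$, let $\bar G$ be the image of $G$ in $G_0\times G_p$.

Call a tuple of functions on $\bar G$ \emph{local} if it is an integer combination of images of tuples $(c,c/D_1,\ldots,c/D_k)$. Part (a) follows if $(1,b_1,\ldots,b_k)$ is local, by pulling back to $G$. We start with the local tuple $(1,\beta_1^0,\ldots,\beta_k^0)$ given by $uF_0$, and correct its entries separately.

Fix $i$, write $g=g_i$, and let $q=\Theta(p)$ be the order of $g$ in $\bar G$. A \emph{track} is a coset $x\langle g^m\rangle$ in $\bar G$, with indicator $[x]$. Any function whose product with $D_i$ is constant is constant on tracks. A tiling of $\bar G$ by $D_i$ is a choice of one track on each line.

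\emph{Switches.} In a gadget, increase by $q$ a variable whose label belongs to $i$. By Lemma~\ref{lem:gadget}(c), the image of the gadget in $\bar G$ is unchanged, as are those of its quotients by $D_j$ for $j\neq i$. So we may add the change in its quotient by $D_i$ to the $i$-th entry, leaving the other entries alone.

Let $V$ be the gadget of $g_1,\ldots,g_k$, let $l$ be the label of its $i$-row through the root, and let $V_l$ be the set of first points of the rows with that label. Increasing $t_{l,1}$ shows that we may add or subtract any \emph{switch}
\[
\sum_{v\in V_l}\eps(xv(t)),\qquad\text{where }\eps(y)=[yg^2]-[yg].
\]
We call $x$ its root. Note that $\eps(y)$ depends only on the track of $y$.

\emph{Removing the mean.} Let $\Pi$ be the projection that averages over tracks and then subtracts the mean on each line. The polynomial $Q_t(z)=D(z^t)/D(z)$, for $t\equiv1\pmod m$, takes the value $t$ at each non-trivial $m$-th root of unity. So $Q_t(g)\Pi=t\Pi$. Also $Q_{t+q}(g)-Q_t(g)$ is killed by $D_i$ in $\bar G$, so it equals $q\Pi$.

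For a label $l'$ of the straight gadget that belongs to $i$, let $F_{l'}$ be the sum of the first points of its rows. Increasing $t_{l'}$ by $q$ shows that we may add or subtract $N_{x,l'}=q\,xF_{l'}\Pi$. This function is bounded and is supported on $O(1)$ lines. Moreover,
\[
\beta_i^0-\frac1m=\beta_i^0\Pi=\sum_{l'}\sum_{x\in\bar G}\frac{t_{l'}u(x)}{q}\,N_{x,l'}.
\]
Subtract each $N_{x,l'}$ independently, with the sign of its coefficient and with probability equal to the absolute value of that coefficient. The new $i$-th entry has expectation $1/m$. Let $\beta_i$ be an independent uniformly random tiling. The $i$-th entry minus $\beta_i$ is uniquely of the form $\sum_\tau\alpha(\tau)\eps(\tau)$, where the integer function $\alpha$ on tracks vanishes on one chosen track of each line. We have $\EE\alpha=0$.

Add $\{(v,i):v\in V_l\setminus\{1\}\}$ to the list of patterns. By a \emph{test distribution} we mean the law of the track of $xw(t)$, where $x\in\bar G$ and $t$ is uniform subject to a fixed class modulo $m$. Here $(w,i)$ is a pair in a pattern, or $w=g^sv^{\pm1}$ with $s$ a variable and $v\in V_l\setminus\{1\}$. There are $p^{O(1)}$ test distributions, and by Lemma~\ref{lem:move} each gives probability $O(1/p)$ to any line.

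Each random term above changes $\alpha$ by $O(1)$ on $O(1)$ lines, and each line expects $O(1)$ such changes. By Bernstein's inequality, with high probability $|\alpha|\leq K:=\lceil\log^2p\rceil$, and $\alpha$ has average $O(p^{-1/3})$ under every test distribution. By Lemma~\ref{lem:move} and McDiarmid's inequality, with high probability $\beta_1,\ldots,\beta_k$ satisfy (b) for a proportion $\Omega(1)$ of the values of $t$ in each class. Fix such an outcome.

\emph{Almost-perfect matching.} Put $n=|V_l|$. If $n=1$, then switches cancel $\alpha$ directly, so assume $n\geq2$. Let $\alpha^*$ be $\alpha$ or $0$. Form a hypergraph with $nK+\alpha^*(\tau)$ copies of each track $\tau$. An edge consists of one copy of each track $xv(t)\langle g^m\rangle$, $v\in V_l$, of some switch.

For each $\tau$, spread weight $K+\alpha^*(\tau)$ uniformly over roots in $\tau$, values of $t$, and choices of copies. Discard the switches that use a line twice. For $y$ uniform in $\tau$, the total weight through $\tau$ is
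\[
K+\alpha^*(\tau)+\sum_{v\neq1}\bigl(K+\EE\,\alpha^*(yv(t)^{-1})\bigr)+O(K/p)=nK+\alpha^*(\tau)+O(p^{-1/3}).
\]
So each vertex has weight $1+O(p^{-1/3})$, while each pair of vertices has weight $O(K/p)$.

Keep each edge with probability $\sqrt p$ times its weight. With high probability, all degrees are $(1\pm p^{-1/5})\sqrt p$ and all codegrees are at most $K$. Apply Theorem~\ref{thm:egj} with one weight function for each test distribution, namely the sum of the probabilities of the tracks in an edge. We obtain a matching for which the number of uncovered copies of a track has average at most $p^{-c}$ under every test distribution, for some constant $c>0$.

Subtract the switches of the matching for $\alpha^*=\alpha$, and add those for $\alpha^*=0$. This replaces $\alpha$ by a function $\alpha'$ such that $|\alpha'|$ has average $O(p^{-c})$ under every test distribution.

\emph{Absorption.} Regard each unit of $\alpha'$ as an item. Its options are the switches rooted in its track that satisfy two conditions. First, the other lines of the switch are distinct and $\alpha'$ vanishes on them. Second, cancelling the unit with this switch changes $\beta_i$ on each of these lines to another track. The second condition prescribes one phase on each line, so a proportion $\Omega(1)$ of the switches qualify.

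Two options conflict if they share one of these other lines. The expected number of items using a given line is at most a constant times a sum of test averages of $|\alpha'|$, which is $O(p^{-c})$. For each test distribution, let the cost of an option be the probability of its other lines. Lemma~\ref{lem:select} now lets us cancel all the units without conflict.

The $i$-th entry has become a tiling $b_i$. It differs from $\beta_i$ on a set of lines that has probability $o(1)$ under every test distribution, so (b) still holds.
\end{proof}

\section{Flat regions}\label{sec:flat}

We prove Proposition~\ref{prop:fill} by induction on the Hirsch length of $H$. If $I(H)$ is empty, we take $Q=\emptyset$ and set each member to zero on $X$. So from now on $I=I(H)$ is non-empty. Let $\pi$ be the natural map from $H$ to $E=(H/[H,H])\otimes\RR$. We fix a Euclidean norm on $E$, and identify homomorphisms $H\to\RR$ with linear forms on $E$.

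\begin{defn}
Let $c_0>0$ be a small constant depending on $H$. A function $h\colon G\to\RR$ is \emph{$L$-flat} if it is $c_0^{-1}$-Lipschitz on each coset of $H$, for a fixed word metric on $H$, and the following holds. Whenever $|h(x)|\leq L$, there is a homomorphism $\chi_x\colon H\to\RR$ with $c_0\leq\|\chi_x\|\leq c_0^{-1}$ and
\begin{equation}\label{eq:flat}
|h(xu)-h(x)-\chi_x(u)|\leq1/L\qquad\text{for all }u\in H\text{ of length at most }L.
\end{equation}
\end{defn}

It follows that $\chi_{xu}=\chi_x+O(1/L)$ when $u$ has length at most $L/2$ and both are defined.

Flat functions come from domains without characteristic points. In the Heisenberg group, solid tori are a standard example of these; see for instance~\cite{BGM}. We need an example in every stratified group. Such a group has a graded Lie algebra generated by its first layer, whose left-invariant vector fields are called \emph{horizontal}. Its dilation $\delta_\lambda$ multiplies layer $s$ by $\lambda^s$.

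\begin{lem}\label{lem:tube}
Every non-trivial stratified group has a smooth function $\phi$ that is negative somewhere, is a positive constant outside a compact set, and has a non-zero horizontal derivative at each of its zeros.
\end{lem}
\begin{proof}
We use induction on the dimension. In the abelian case take a radial function. Otherwise, let the last layer have degree $c\geq2$ and let $Z\neq0$ lie in it. Identify the quotient by $\exp(\RR Z)$ with a graded complement $\mathfrak n$ of $\RR Z$, and let $\bar\phi$ be a suitable function on $\mathfrak n$.

The element $\exp(-Z)$ is a product of exponentials from the first layer. So there is a smooth horizontal path $\gamma_0$ from $1$ to $\exp(-Z)$, stationary near its ends. Then $\gamma_0(s)\exp(sZ)$, for $0\leq s\leq1$, is a smooth closed immersed curve. As the dimension is at least three, a $C^1$-small perturbation $\gamma$ of it is embedded. We have $\gamma^{-1}\gamma'=Z+\xi$, where the last-layer component $\xi_c$ is as small as we wish.

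The map $(s,y)\mapsto\gamma(s)\exp(y)$, with $y\in\mathfrak n$, is a diffeomorphism onto a neighbourhood of the curve when $y$ is restricted to be small. For small $\eta>0$ put
\[
\phi\bigl(\gamma(s)\exp(\delta_\eta y)\bigr)=\eta\,\bar\phi(y),
\]
and extend $\phi$ by a constant.

Let $J(y)$ be the left-trivialised differential of $\exp$ at $y$. Suppose that $(\dot s,\dot y)$ represents the horizontal field given by a first-layer vector $A$. Write out this condition, apply $\eta\delta_{1/\eta}$ to it, and put $\sigma=\eta^{1-c}\dot s$ and $\upsilon=\eta\dot y$. Uniformly for bounded $y$, we get
\[
\sigma\bigl(Z+\xi_c+O(\eta)\bigr)+J(y)\upsilon=A,\qquad A\phi=d\bar\phi(\upsilon).
\]
The limiting equation $\sigma Z+J(y)\upsilon=A$ has a unique solution, in which $\upsilon$ is the horizontal field given by $A$ on the quotient. So if we first make $\xi_c$ small and then make $\eta$ small, $A\phi$ is uniformly close to $A\bar\phi$.
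\end{proof}

\begin{lem}\label{lem:cover}
There is a number of colours, depending only on $H$, such that for every $L$ there is $L'$ with the following property. For each finite $X\subset G$ there are $L$-flat functions $h_s$, one for each colour, such that each point of $X$ has $h_s\leq-L$ for some $s$. Moreover, each point with $h_s\leq L$ is within distance $L'$ of a point of $X$ in the same coset of $H$.
\end{lem}
\begin{proof}
Split the Lie algebra of $H$ into layers. When rescaled by $\delta_{1/n}$, its group law converges to that of the associated stratified group, with coefficient errors $O(1/n)$. Take $\phi$ from Lemma~\ref{lem:tube}, translated so as to be negative at the identity, and put $h(x)=n\phi(\delta_{1/n}\log x)$ on $H$.

For fixed $u\in H$ we have $\delta_{1/n}\log u=\pi(u)/n+O(1/n^2)$. So, up to an error $O(1/n)$, the difference $h(xu)-h(x)$ is the horizontal derivative of $\phi$ at $\delta_{1/n}\log x$ in the direction $\pi(u)$. This gives the conditions for $L$-flatness when $n$ is large. There are constants $c,C$, independent of $n$, such that in the word metric of $H$ we have $h\leq-cn$ on the ball of radius $cn$, and $h$ is constant outside the ball of radius $Cn$.

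In each coset of $H$ take a maximal $cn$-separated set, and keep its points within distance $cn$ of $X$. Using boundedly many colours, we can colour these points so that points of the same colour in one coset are more than $3Cn$ apart. For each colour, place a translate of $h$ at each point of that colour and extend by the constant value.
\end{proof}

It remains to fill one flat region.

\begin{prop}\label{prop:flat}
Proposition~\ref{prop:fill} holds for $H$ in the following form. In place of $X$ we are given an $M'$-flat function $h_0$ with $\{h_0\leq M'\}$ finite. We take $X=\{h_0\leq-M'\}$ in (F1) and $X=\{h_0\leq M'\}$ in (F2).
\end{prop}

To deduce Proposition~\ref{prop:fill}, compose one such operation for each colour, taking $L$ much larger than all their constants. After operation $s$, no extent meets the region where $h_s$ is below minus the constant of that operation. By (F2), later extents stay close to those present at that time, so they never reach $\{h_s\leq-L\}$. This gives (F1), and the other conclusions pass to the composition.

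\section{Random boundary}\label{sec:random}

We now begin the proof of Proposition~\ref{prop:flat}. This section uses $h_0$ and $P$, but not the presentation.

\subsection{Constants}

Put $n=\dim E$. Consider the proper subspaces $W\subset E$ spanned by some of the vectors $\pi(g_j)$, $j\in I$, including $W=0$. Each subgroup $\Lambda=\pi^{-1}(W)$ has smaller Hirsch length than $H$. In Section~\ref{sec:tangent} we make one \emph{call} to Proposition~\ref{prop:fill} for each such $\Lambda$ and each choice of signs indexed by $I\setminus I(\Lambda)$. The calls are made in order of decreasing $\dim W$. Their number depends only on $H$, so by composition one constant $M_1$ bounds all their constants.

Choose the following constants from left to right, with $\rho_0\geq2\rho$:
\begin{gather}
1/M_1\gg\theta_n\gg\eps_{n-1}\gg\theta_{n-1}\gg\cdots\gg\eps_0\gg\theta_0\gg1/L_0\gg1/\rho_0,\label{eq:const}\\
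1/\rho_0\gg\delta\gg1/\rho_1\gg1/J\gg1/U.\notag
\end{gather}
Write $\theta=\theta_0$. Let $T=U^{C_0}$, where $C_0$ is large in terms of $G$, and choose $M'$ last. Unless stated otherwise, implicit constants may depend on the constants in \eqref{eq:const}, but not on $\delta,\rho_1,J,U$. Throughout, $\chi_x$ is the homomorphism belonging to $h_0$.

We first move the boundary away from $P$. Go through the $\kappa$ separated classes of $P$ in turn. For class $s$ put $K_s=4\cdot10^{\kappa-s}T^2$. Around each point $y$ of this class where the current function has absolute value below $K_s$, add $2K_s\max(0,1-3\operatorname{dist}(\cdot,y)/M')$. Later classes change the function by less than $K_s/2$. For large $M'$, the resulting function $h_1$ satisfies \eqref{eq:flat} with $L=T^3$, and
\begin{equation}\label{eq:avoid}
|h_1|\geq2T^2\quad\text{on }P.
\end{equation}
The \emph{depth} of a point is the value of $-h_1$ there.

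For $j\in I$, let $s_j$ denote whichever of $g_j^{\pm1}$ has $\chi_x(s_j)<0$ at the place under discussion, so that it points inwards. A \emph{site} is a pair $(x,j)$ with $|\chi_x(g_j)|\geq\theta/2$ and $h_1(x)\geq0>h_1(xs_j)$. A point is \emph{$j$-exposed} if its $j$-line has a site within $T^2$ steps. By flatness, this site is unique.

\subsection{Random choices}

We make three independent random choices.
\begin{enumerate}
\item Mark each site with probability $1/2$. A marked site is \emph{chosen} if no other marked site is within distance $\rho_0$. A point is \emph{$j$-good} if it is not $j$-exposed or its site is chosen.
\item Mark each point of $G$ with probability $1/2$. Let $Q_1$ consist of the marked points with no other marked point within distance $\rho_0$.
\item Give the points of $G$ independent uniform labels in $[0,1]$. Assign each $x$ to the point of least label within distance $\rho_1$ of $x$, as in~\cite{CKR}. The fibres of this assignment are the \emph{patches}. A site is \emph{split} if the ball of radius $R_1$ around it meets two patches, where $R_1=O(1)$ is sufficiently large.
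\end{enumerate}
By polynomial growth we can choose $\rho_1$ so that the balls of radii $\rho_1\pm R_1$ have nearly equal size. Then each site is split with probability at most $\delta/2$.

We next describe the gadgets that the repair step may ask for. Let $V$ be the gadget of $\{g_j:j\in I\}$, and let $C_1=O(1)$ be sufficiently large. A \emph{window} is a set of at least $U/C_1$ consecutive points in one residue class modulo $m$ on a line. A \emph{job} asks for a copy $xV(t)$ in which certain rows through the root are \emph{prescribed}. There are two types.
\begin{itemize}
\item In \emph{type A}, the root $x$ is fixed. For every $j\in I$, each of the other $m-1$ points of the $j$-row through $x$ must lie in a given window.
\item In \emph{type B}, for a single $j\in I$, each of the $m$ points of the $j$-row through the root must lie in a given window.
\end{itemize}
The positions given for a prescribed row follow one another along its line, have consecutive residues, and span at most $4mU$ steps. All other rows are \emph{free}. The variables not determined by prescribed rows range over $t_{l,r}\in[2rU,(2r+1)U]$ with $t_{l,r}\equiv r\pmod m$. The options of a job are all these choices, with the uniform measure. The \emph{holes} of an option are its points, except for the root in type A.

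An option is \emph{usable} if the following hold.
\begin{itemize}
\item Its free rows lie on distinct lines.
\item The first point of each free $j$-row is $j$-good and has $j$-phase $0$.
\item Each hole lies in $Q_1$ and has $j$-phase $r_j$ for all $j\notin I$.
\end{itemize}
By Lemma~\ref{lem:gadget}, the phase conditions concern a pattern. It consists of pairs $(v,j)$ in type A, and of pairs $(g_i^sv,j)$ in type B with prescribed direction $i$, where $s$ records the position of the root. These patterns, over all subsets $I$ of $\{1,\ldots,k\}$, are the ones used in Proposition~\ref{prop:back}.

A \emph{probe in direction $i$} is a random point $zw(t)$. Here $|h_1(z)|\leq T^{3/2}$, all variables are uniform in $[-4mU,4mU]$, and $(w,i)$ is a moving pair with $i\in I$ and $w$ of the form $v$ or $g_j^sv^{\pm1}$, where $v\in V$ and $j\in I$.

\begin{lem}\label{lem:random}
There are a constant $c_1=\Omega(1)$ and an outcome of the random choices such that the following hold.
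\begin{enumerate}
\item[(a)] For every job at depth between $\sqrt T$ and $T^{3/2}$, a proportion at least $c_1$ of the options are usable.
\item[(b)] Every probe in direction $i$ is $i$-exposed with a split site with probability at most $\delta$.
\end{enumerate}
\end{lem}
\begin{proof}
Fix a job as in (a). By Proposition~\ref{prop:back}(b) and periodicity, a proportion $\Omega(1)$ of its options satisfy the phase conditions. By the Schwartz--Zippel lemma, all but a proportion $O(1/U)$ have their free rows on distinct lines and their holes more than $2\rho_0$ apart.

We claim that, with the same exception, the sites of the free rows are more than $2\rho_0$ apart. Take two free rows, in directions $i$ and $j$, with first points $xv$ and $xv'$. Put $w=v^{-1}v'$. If their sites are close, then
\[
g_i^{-s}\,w\,g_j^{s'}=b
\]
for one of $O(1)$ elements $b$, where $|s|=\Omega(\sqrt T)$. Suppose that $g_i$ and $bg_jb^{-1}$ are not parallel. Then they are independent in the abelianisation of the group that they generate. Since $wb^{-1}=g_i^s(bg_jb^{-1})^{-s'}$ has length $O(U)$, polynomial distortion gives $|s|\leq U^{O(1)}$, which is impossible for large $C_0$. So $bg_jb^{-1}=g_i^{\pm1}$, and $w\in b\langle g_j\rangle$. If $(w,j)$ is moving, this has probability $O(1/U)$. If not, then $b\in\langle g_j\rangle$, so $i=j$ and the two rows coincide. This proves the claim.

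Each remaining option is therefore usable with probability $\Omega(1)$. By Lemma~\ref{lem:move}, each mark affects a proportion $O(1/U)$ of the options, and each option depends on $O(1)$ marks. McDiarmid's inequality shows that (a) fails for this job with probability $e^{-\Omega(U)}$. The same argument, with constants depending on $\rho_1$ and $\delta$, applies to each probe in (b).

Each of these finitely many events depends on the choices within distance $U^{O(1)}$, and there are $U^{O(1)}$ events at each point. The local lemma finishes the proof.
\end{proof}

Fix such an outcome. For each chosen site $(x,j)$, take $x'\in\{x,xs_j,\ldots,xs_j^{m-1}\}$ such that $x'$ and $x's_j$ lie in different background $j$-tiles. Call $x'$ a \emph{gate}. Add to $h_1$ a bounded multiple of $\max(0,1-3\operatorname{dist}(\cdot,x')/\rho_0)$ that makes the value at $x'$ equal to $|\chi_x(g_j)|/2$. These bumps have disjoint supports. The resulting function $h=h_1+O(1)$ satisfies \eqref{eq:flat} with $L=L_0$. Put
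\[
Y=\{h<0\}.
\]
Going inwards along its line, each gate is the last point outside $Y$.

\section{Tangent directions}\label{sec:tangent}

In this section, implicit constants depend only on $M_1$ and earlier data. Two points are \emph{near} if they lie in one coset of $H$ at distance $O(L_0)$. Then their homomorphisms $\chi_x$ differ by $O(1/M')$. Let $\tau_W(x)$ be the norm of the restriction of $\chi_x$ to $W$.

Consider a call with subgroup $\Lambda=\pi^{-1}(W)$, where $\dim W=d$. Its \emph{target} is the set of $x$ such that
\[
|h(x)|\leq\eps_d,\qquad\tau_W(x)\leq\theta_d,
\]
and such that $\chi_x(g_j)$ has the given sign for each $j\in I\setminus I(\Lambda)$, counting zero as positive. For these $j$ we pass to the call the phase $r_j=0$ if the sign is negative, and $r_j=m-1$ if it is positive. Thus a point with phase $r_j$ is the outermost point of its background tile. For $j\notin I$ we pass on the given $r_j$.

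Each call protects the gates and the reserves of all later calls. Let $Q$ be the union of $Q_1$, the gates and the reserves of the calls. This is a union of boundedly many $\rho$-separated sets, their number depending only on $H$. It is the reserve for Proposition~\ref{prop:flat}.

Now let $\cR$ be a valid $H$-presentation of complexity at most $M$ that is plain on $Q$. To \emph{slice} a member is to replace it by its restrictions to the cosets of $\Lambda$. The input of a call is the sliced form of the family obtained from $\cR$ by making only those earlier calls whose subgroups contain $\Lambda$.

We also keep a \emph{current family}, in which all calls are made. At each call we slice those members that lose a slice or whose extents meet the target, and then make the removals and additions. Slices and added members have extents as $\Lambda$-members. The call \emph{acts at} a point $x$ of its target if some current extent has a point of $x\Lambda$ within distance $2M_1$ of $x$.

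\begin{lem}\label{lem:calls}
All the calls can be made, and the following hold.
\begin{enumerate}
\item[(a)] If a call of dimension $d$ acts at $x$, then near $x$ we have $|\chi(g_j)|=O(\theta_d)$ for $j\in I(\Lambda)$, and $|\chi(g_j)|=\Omega(\theta_{d+1})$, with the given sign, for the other $j\in I$. All changes made by the call are near such points. The members that it adds or removes lie in $\{|h|\leq2\eps_d\}$.
\item[(b)] Once all calls of dimension $d$ have been made, no current extent ever contains a point with $|h|\leq\eps_d$ and $\tau_W\leq\theta_d-O(1/M')$, where $\dim W=d$.
\item[(c)] For $I'\subset I$, making only the calls with $I'\subset I(\Lambda)$ gives a family that is valid for the directions in $I'$.
\end{enumerate}
\end{lem}
\begin{proof}
We use induction on the calls. Near the target of the present call, we have $|\chi(g_j)|=O(\theta_d)$ for all $j\in I(\Lambda)$. By (a), every earlier call acting there has a subgroup containing $\Lambda$. So near the target the input agrees with the current family, and with each family in (c) that has $I'\subset I(\Lambda)$. The input is valid by (c), and is plain on the reserve by (F3). Hence Proposition~\ref{prop:fill} applies. As validity is a local condition, (c) persists.

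By (F2), all changes are near points $x$ at which the call acts. Since $\chi_x$ is small on $W$, every point of $x\Lambda$ within distance $O(1)$ of $x$ has $|h|\leq2\eps_d$. Apply (b) to a point of a current extent there. It gives $\tau_{W'}\geq\theta_{d'}-O(1/M')$ near $x$, for each of our subspaces $W'$ of dimension $d'>d$. This also holds for $W'=E$, as $\|\chi_x\|\geq c_0$. Taking $W'=W+\RR\pi(g_j)$ proves (a).

The same inequality shows that the new members respect (b) for all $d'>d$. By (a), they avoid the targets of the other calls of dimension $d$. So (F1) gives (b) for $d$.
\end{proof}

After the last call, we \emph{keep} those original members that were never sliced and whose extents miss $Y$. Every other current member $c$ is replaced by the \emph{piece} $1_{G\setminus Y}\,c$, or discarded if this is zero. Put
\[
f_*=1-\sum_{c\text{ kept}}c-\sum_{p\text{ piece}}p.
\]
Then $f_*=1$ on $Y$, and outside $Y$ it is the $\{0,1\}$-valued function left by the calls. Each piece has bounded size and diameter and lies in $\{|h|=O(1)\}$. Each point meets boundedly many pieces.

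\begin{lem}\label{lem:uncut}
Let $c$ be a member of the final current family that lies in $\{|h|=O(1)\}$, and suppose that $|\chi(g_j)|\leq\theta$ at some point of it, where $j\in I$. Then $c$ is $j$-divisible, and no tile of $c/D_j$ meets both $Y$ and its complement. In particular, its piece is $j$-divisible.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:calls}(a), every call acting nearby has $g_j\in\Lambda$, so $c$ is $j$-divisible. A tile crossing the boundary would contain a point with $|h|\leq2\theta$ and $\tau_W=O(\theta)$, where $W=\RR\pi(g_j)$. This subspace is proper, as $\|\chi\|\geq c_0$, and has dimension $0$ or $1$. In the first case $\tau_W=0$. Either case contradicts Lemma~\ref{lem:calls}(b).
\end{proof}

\section{Pushing inwards}\label{sec:push}

Write each piece as $p=xp_0$, where the \emph{base point} $x$ lies in its support. Let $S$ be the set of $j\in I$ with $|\chi_x(g_j)|\geq\theta$. Let $A$ be the gadget of the distinct elements $ys_jy^{-1}$, with $y$ in the support of $p_0$ and $j\in S$. These elements are pairwise non-parallel, since each generates a maximal cyclic subgroup and $\chi_x$ is negative on all of them. Only $O(1)$ \emph{shapes}, meaning choices of $p_0$ and $(s_j)_{j\in S}$, can occur.

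Let $F$ be the value of $V$ at $t_{l,r}=r$. We replace $p$ by
\[
\hat p=xA(t)p_0-\sum_{a\in A\setminus\{1\}}xa(t)\,|p_0|\,F,
\]
where $|p_0|$ is the pointwise absolute value. This is $j$-divisible for $j\in S$ by Lemma~\ref{lem:gadget}, and for $j\in I\setminus S$ by Lemma~\ref{lem:uncut}. Also $\hat p-p\leq0$, and $\hat p-p$ is supported in the \emph{clusters}, which are balls of bounded radius around the points $xa(t)$, $a\neq1$. So the kept members and the $\hat p$ form an $H$-presentation, whose function is $f_*+e$ for some \emph{excess} $e\geq0$.

Each patch will receive a \emph{scale} $\lambda\in\{2T,4T,\ldots,2^JT\}$. A piece with base point in that patch uses parameters $t_{l,r}\in[2r\lambda,(2r+1)\lambda]$. By Lemma~\ref{lem:gadget}(c), for $a\neq1$ we have
\begin{equation}\label{eq:deep}
h(xa(t))=\chi_x(a(t))+O(1),
\end{equation}
where $\chi_x(a(t))$ is a non-zero linear form in $t$ whose non-zero coefficients are at most $-\theta$. So the clusters are at depth $\Theta(\lambda)$.

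For each $j\in I$ we split $\hat p$ into $j$-divisible parts.
\begin{itemize}
\item If $j\in S$, then for each $y$ the set $xA(t)y$ is a union of rows along $j$-lines. The rows that begin at the points $xy$, weighted by $p_0(y)$, form the \emph{main part}. The other rows are the \emph{long parts}.
\item If $j\notin S$, the main part is $p$.
\item What remains is a sum of \emph{short parts}, each lying in a cluster.
\end{itemize}
The \emph{$j$-spans} are the following intervals of $j$-lines.
\begin{enumerate}
\item The interval spanned by a long part.
\item The interval spanned by the intersection of a $j$-line with a cluster.
\item For each site $(x,j)$, the interval spanned by the non-initial points of all the rows of main parts that begin on its line near $x$.
\end{enumerate}
A point is \emph{$j$-bad} if it is within $10mU$ steps of a $j$-span along its line. A maximal interval of such points is a \emph{bad interval}. All bad points have depth between $\Omega(T)$ and $O(2^JT)$. So, by flatness, a bad interval contains at most one span of the third kind.

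\begin{lem}\label{lem:boundary}
In the new presentation, every $j$-tile that is more than $m$ steps from all $j$-spans on its line has a non-negative coefficient. At a $j$-good point of depth at least $\sqrt T/2$ that is not $j$-bad, the tiling agrees with the background.
\end{lem}
\begin{proof}
The long and short parts affect only tiles within their spans. So it suffices to consider the quotient $\tilde a_j$ defined by the kept members and the main parts. Where $h$ exceeds a large constant, it equals the original $a_j$. Inside $Y$ it equals $b_j$, except near the boundary and along the rows of main parts. Let $a_j^\circ$ be the tiling given by Lemma~\ref{lem:calls}(c) with $I'=\{j\}$, and let $f^\circ=a_j^\circ D_j$.

First consider a place near the boundary where $|\chi(g_j)|<\theta/2$. Here the current family is the one that defines $a_j^\circ$, and all main parts are the pieces themselves. By Lemma~\ref{lem:uncut}, $\tilde a_j$ equals $b_j$ on tiles contained in $Y$, and equals $a_j^\circ$ on all other tiles. So it is non-negative.

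Now consider a place where $|\chi(g_j)|\geq\theta/2$. Follow the line inwards, and let $y$ be its last point outside $Y$. Suppose that a call of dimension $d$ with $g_j\notin\Lambda$ acts nearby. Then each step along the line changes $h$ by $\Omega(\theta_{d+1})$, while the call only changes values where $|h|\leq2\eps_d$. So the only point outside $Y$ that it can change on this stretch is $y$. Hence $f_*=f^\circ$ before $y$. Also, by Lemma~\ref{lem:calls}(a), no later call with $g_j\in\Lambda$ acts nearby.

We claim that $f_*=1$ on every tile of $a_j^\circ$ that contains a point before $y$. Otherwise such a tile contains $y$, and $y$ was removed by a call with $g_j\notin\Lambda$. By (F4), $y$ lies in the reserve of that call and is the outermost point of its background tile. By (F3), $y$ is $j$-plain for $a_j^\circ$. So $y$ is the outermost point of its tile in $a_j^\circ$, a contradiction.

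These tiles can therefore be continued inwards to a tiling of $f_*$, since $f_*=1$ after $y$. This tiling agrees with $\tilde a_j$ far outside $Y$. A solution of $aD_j=f_*$ along a line is determined by $m-1$ consecutive values. So the agreement continues until the span of the third kind, if there is one. Beyond that span, $\tilde a_j=b_j$.

Finally, suppose that the site of the line is chosen, so that $y$ is its gate. Then $h(y)$ is about $|\chi(g_j)|/2$, so no call with $g_j\notin\Lambda$ changes $y$. As $y$ is protected, it is either uncovered by $a_j^\circ$ or covered by a background tile. In both cases the next tile begins at $ys_j$, so the continuation is the background.
\end{proof}

Say that two pieces \emph{clash} if they have clusters within distance $U^2$, or if they have long parts on one line whose spans are within $20mU$ steps.

\begin{lem}\label{lem:push}
The scales and parameters can be chosen so that no two pieces clash, and every probe in direction $i$ is $i$-bad with probability at most $2\delta$.
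\end{lem}
\begin{proof}
Let each patch choose a uniformly random scale, and then independent uniform parameters for its pieces. Fix a point $z$. We estimate how often it is covered, treating each of the $O(1)$ shapes, points $a\in A\setminus\{1\}$ and rows separately.

The expected number of pieces with $xa(t)=z$ is $O(1/T)$. Indeed, $t$ determines the base point $x$. By flatness, $h(x)=O(1)$ forces $\chi_z(a(t))=h(z)+O(1)$, which has probability $O(1/T)$ by \eqref{eq:deep}. So the expected number of spans of the second kind that make $z$ bad is $O(U/T)$.

The expected number of spans of the first kind that make $z$ bad is $O(1/J)$. Indeed, the depth of $z$ allows only $O(1)$ of the $J$ scales. Given $t$, we need $z=xa(t)ys_j^s$ for some $s=O(\lambda)$. Since $|\chi_z(s_j)|\geq\theta/2$, the condition $h(x)=O(1)$ leaves only $O(1)$ values of $s$, and so of $x$.

Suppose that $z$ is $j$-exposed and its site is not split. For large $R_1$, all the pieces contributing to the span of the third kind at that site lie in one patch. This span is at depth $\Theta(\lambda)$, so it makes $z$ bad with probability $O(1/J)$.

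We apply Lemma~\ref{lem:select} with $N=U$, with the patches as items and clashes as conflicts. Long parts lie on moving lines. So Lemma~\ref{lem:move} and \eqref{eq:deep} show that a random piece clashes with a given one with probability at most $U^{O(1)}/T$, which is less than $U^{-2}$ for large $C_0$. In particular, we may condition each patch to have no internal clash, which at most doubles our estimates.

Any long span clashing with a given one is at comparable depth, so it has comparable length, and makes one of $O(1)$ fixed points bad. Thus each option expects $O_{\rho_1}(1/J)+U^{O(1)}/T\leq1/20$ conflicts.

For each probe, let the cost of an option be the probability that its spans make the probe bad, ignoring spans of the third kind at split sites. This is $O_{\rho_1}(1/U)$ by Lemma~\ref{lem:move}, and its expected total is $O(1/J)$. So Lemma~\ref{lem:select} gives total cost at most $\delta$. Split sites add at most $\delta$, by Lemma~\ref{lem:random}(b).
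\end{proof}

\section{Repair}\label{sec:repair}

Fix the choices from Lemma~\ref{lem:push}. Adding a copy of $V(t)$ to the presentation lowers its function by one at each point of that copy. We cancel each unit of excess with a job of type A rooted there. Jobs of type B will put the resulting holes in the right order.

\subsection{Planning one line}

Take a bad interval in direction $j$, and identify it with an interval of $\ZZ$ by means of $g_j$. By Lemma~\ref{lem:boundary}, both ends are properly tiled. Suppose that tiles begin at residue $r'$ at the left end, and at residue $r''$ at the right end. If we cancel the excess and make holes whose residues read
\[
r',\ r'+1,\ \ldots,\ r''-1\pmod m,
\]
going round any number of times, then the interval becomes properly tiled.

We count residues by vectors in $\ZZ^m$, with basis $\mathbf e_r$, and take congruences modulo the all-ones vector. Let $\mathbf w$ count the residues of the shortest such word. Comparing the present function with one having these holes shows that the excess has count congruent to $-\mathbf w$.

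Divide the interval into blocks of length between $U$ and $2U$. For each unit of excess with residue $r$ in block $b$, demand holes with residues $r+1,\ldots,r+m-1$ in blocks $b+1,\ldots,b+m-1$ respectively. These will form the $j$-row of its job of type A. Let $\mathbf n_b$ count the demands in block $b$, so that $\sum_b\mathbf n_b\equiv\mathbf w$. If there is no excess, then $r'=r''$ and nothing needs to be done. Otherwise, let $b^*$ be the last block with a demand.

For $b<b^*$, let $\mathbf c_b$ be the non-negative vector with a zero entry that is congruent to $\sum_{b'\leq b}\mathbf n_{b'}$. All the vectors $\mathbf n_b$ and $\mathbf c_b$ are $O(1)$. Indeed, as there are no clashes, each block meets the clusters of at most one piece. The long and short parts are divisible, and those that straddle a given point come from at most two pieces. The main parts contribute $O(1)$ in total.

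For each unit $\mathbf e_r$ of $\mathbf c_b$, create $m$ jobs of type B. Their rows have consecutive residues, one row ending in each residue, and have one point in each of the blocks $b-m+1,\ldots,b$. The exception is that the row ending in $r$ has its last point in block $b+1$. Modulo the all-ones vector, this moves $\mathbf e_r$ from block $b$ to block $b+1$. All these blocks exist, as the excess is at least $10mU$ steps from the ends of the interval.

Now the demands in block $b^*$ are congruent to $\mathbf w$, and those in every other block are congruent to zero. So we can order the demands within each block so that their residues, read across the whole interval, form a word as above. Give them disjoint windows in this order, avoiding the excess. This is possible for a suitable $C_1=O(1)$.

Every excess point is bad in all directions of $I$. So doing this for all bad intervals specifies all the jobs.

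\subsection{Choosing the gadgets}

\begin{proof}[Proof of Proposition~\ref{prop:flat}]
Restrict each job to the usable options in which no point of a free $j$-row is $j$-bad. The variables of a job have bounded density with respect to those of a probe. So, by Lemmas~\ref{lem:random} and~\ref{lem:push}, a proportion $c_1-O(\delta)\geq c_1/2$ of the options remain. Their free rows span intervals that avoid the bad intervals entirely, since the latter are longer.

Two options conflict if they have free rows on one line that span intersecting intervals. By Lemma~\ref{lem:move}, an option conflicts with a proportion $O(1/U)$ of the options of another job.

To check condition (b) of Lemma~\ref{lem:select}, fix a free $j$-row, and let $\sigma$ be the set of points of its line within $4mU$ steps of its first point. Any conflicting row begins in $\sigma$. Only $O(1)$ jobs of type A can reach $\sigma$, since their roots lie in the clusters of a single piece. They contribute $O(1/U)$ expected conflicts.

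Consider the jobs of type B with prescribed direction $i$, and let $v\in V$ be the first point of one of their free $j$-rows. Their roots are $i$-bad, and their windows are disjoint. So, with $t$ distributed as for a probe, the expected number of them that place $v$ in $\sigma$ is at most
\[
O(1/U)\sum_{x\ i\text{-bad}}\PP\bigl(xv(t)\in\sigma\bigr)
=O(1/U)\sum_{z\in\sigma}\PP\bigl(zv(t)^{-1}\text{ is }i\text{-bad}\bigr).
\]
The pair $(g_j^sv^{-1},i)$ is moving, because the row is free. By Lemma~\ref{lem:push}, the last expression is $O(\delta)$. Lemma~\ref{lem:select} therefore gives a choice without conflicts.

Let $\cR'$ consist of the kept members, the functions $\hat p$ and the chosen gadgets. Its complexity is bounded in terms of $T$. The excess has been cancelled. The holes lie in $Y$ and are distinct, since on any line through a hole it lies either in a window of its own or in a free row. So $f'$ takes values in $\{0,1\}$.

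Each bad interval is properly tiled, by our plan. By Lemma~\ref{lem:boundary}, each free row lies in a stretch of background tiling. It begins at the start of a tile and has consecutive residues, so this stretch remains properly tiled when its points are removed. Nothing changes elsewhere, so $\cR'$ is valid.

All added extents lie in $\{|h|\leq T^2\}$, all removed extents lie in $\{h\leq T^2\}$, and the kept extents miss $Y$. This gives (F1). Every added member is within a distance bounded in terms of $T$ of a piece. Together with (F2) for the calls, this gives (F2).

By \eqref{eq:avoid}, a point of $P$ either lies in no extent of $\cR'$, or lies in no extent that was added or removed. This gives (F3). Finally, a point is lost only in a call or as a hole of a usable option, which gives (F4).
\end{proof}

This completes the induction, and with it the proof of Theorem~\ref{thm:main}.

\section{Groups without common figures}\label{sec:converse}

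\begin{proof}[Proof of Theorem~\ref{thm:iff}]
Theorem~\ref{thm:main} shows that (3) implies (2), and clearly (2) implies (1). Suppose that $G$ is not nilpotent. By Gromov's theorem~\cite{Gromov}, it has a nilpotent normal subgroup $N$ of finite index. Put $E=(N/[N,N])\otimes\RR$.

The action of $G$ on $E$ by conjugation is non-trivial. Otherwise $G$ would act unipotently on the Lie algebra of $N$, so $N$ would lie in a term of the upper central series of $G$. By Baer's theorem \cite[14.5.1]{Robinson}, some term of the lower central series of $G$ would then be finite, and hence trivial.

So some $g\in G$ acts by a map $A\neq1$ of finite order. Choose an $A$-invariant inner product and put $W=(A-1)E$. For $y\in N$, let $\bar y$ be the orthogonal projection to $W$ of its image in $E$. The group $G'=\langle N,g\rangle$ acts on $W$ by
\[
yg^s\colon x\mapsto\bar y+A^sx.
\]
This is well defined: if $g^s\in N$, then $A^s=1$, and the image of $g^s$ in $E$ is fixed by $A$, so it projects to zero. For $u=ygy^{-1}$ we have $u^{\pm1}x=A^{\pm1}x+(1-A^{\pm1})\bar y$. Hence
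\[
\|u^{\pm1}x\|^2=\|x\|^2+2\langle(A^{\pm1}-1)x,\bar y\rangle+\|(1-A^{\pm1})\bar y\|^2.
\]
For non-zero $x\in W$, both inner products are positive if the direction of $\bar y$ is close to that of $-x$. The directions of the vectors $\bar y$ are dense. By compactness, there is a finite set $S$ of conjugates of $g$ such that every $x\in W$, including $0$, has $\|ux\|>\|x\|$ and $\|u^{-1}x\|>\|x\|$ for some $u\in S$.

Suppose that the dominoes $\{1,u\}$, $u\in S$, have a common figure $B$. After intersecting with a coset and translating, we may assume that $B\subset G'$. Choose $b\in B$ to maximise the norm of $x=b^{-1}\cdot0$. For each $u\in S$, one of $bu$ and $bu^{-1}$ lies in $B$. So one of $u^{-1}x$ and $ux$ has norm at most $\|x\|$, a contradiction.
\end{proof}

\section{Concluding remarks}\label{sec:conclude}

We mention two directions that remain open.
\begin{itemize}
\item Each operation in the proof uses a scale at least exponential in the previous one, so our bound on $R$ is at least of tower type. It would be interesting to know whether, for a fixed group and a fixed number of progressions, $R$ can be polynomial in their diameters.
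\item Theorem~\ref{thm:main} does not extend to all torsion-free solvable groups of exponential growth. In the free metabelian group on $a,b$, the dominoes $\{1,a\}$ and $\{1,b\}$ have no common figure (compare~\cite{Guba}). Indeed, a closed walk in $\ZZ^2$ that alternates horizontal and vertical steps always crosses a given edge in the same direction. So it defines a non-zero flow, and hence a non-trivial element of the group. We do not know the answer even for the Baumslag--Solitar group $\langle a,t\mid tat^{-1}=a^2\rangle$.
\end{itemize}

\begin{prob}
Is there a finitely generated torsion-free group that is not nilpotent, but in which every finite family of dominoes has a common figure?
\end{prob}

\begin{thebibliography}{99}
\bibitem{BGM} A. Banerjee, N. Garofalo and I. H. Munive, \emph{Higher order boundary Schauder estimates in Carnot groups}, arXiv:2210.12950.
\bibitem{BL} V. Bergelson and A. Leibman, \emph{A nilpotent Roth theorem}, Invent. Math. 147 (2002), 429--470.
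\bibitem{CKR} G. Calinescu, H. Karloff and Y. Rabani, \emph{Approximation algorithms for the 0-extension problem}, SIAM J. Comput. 34 (2005), 358--372.
\bibitem{EGJ} S. Ehard, S. Glock and F. Joos, \emph{Pseudorandom hypergraph matchings}, Combin. Probab. Comput. 29 (2020), 868--885.
\bibitem{Gromov} M. Gromov, \emph{Groups of polynomial growth and expanding maps}, Publ. Math. IH\'ES 53 (1981), 53--78.
\bibitem{Guba} V. Guba, \emph{Amenability of semigroups and the Ore condition for semigroup rings}, arXiv:2101.00344.
\bibitem{Guiv} Y. Guivarc'h, \emph{Croissance polynomiale et p\'eriodes des fonctions harmoniques}, Bull. Soc. Math. France 101 (1973), 333--379.
\bibitem{KL} P. Keevash and J. Lim, \emph{Dominoes tiling a common figure}, arXiv:2611.33154.
\bibitem{KL2} P. Keevash and J. Lim, \emph{Efficient reconfiguration, polynomial decompositions and approximate counting}, arXiv:2611.33120.
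\bibitem{Robinson} D. J. S. Robinson, \emph{A Course in the Theory of Groups}, 2nd ed., Springer, 1996.
\bibitem{MO} A. Sagdeev, \emph{Does any set of dominoes tile some common figure?}, MathOverflow question 425311, 2022.
\bibitem{Segal} D. Segal, \emph{Polycyclic Groups}, Cambridge University Press, 1983.
\end{thebibliography}

\end{document}
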